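\documentclass[preprintnumbers,amsmath,amssymb,floatfix,12pt,nofootinbib]{revtex4}
\newcommand{\cH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{New holographic Chaplygin gas in a closed universe:\\
exact correspondence and nonlinear stability of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the correspondence between holographic dark energy with the
Granda--Oliveros cut-off (new HDE) and the standard (SCG), generalized
(GCG) and modified (MCG) Chaplygin gases in a non-flat universe. With
constant parameters the correspondence is impossible, apart from one
linear equation of state. With a field-dependent tension it is exact and
fixes a unique Lagrangian for each gas. For the closed histories in which
curvature never becomes negligible, we then determine the stability of
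these theories under the full Einstein equations, without symmetry. If
the late-time squared sound speed $c_0^2$ exceeds $1/5$, every nearby
initial geometry has exactly one small rescaling that converges to the
holographic universe. Larger universes depart towards acceleration and
smaller ones towards deceleration, and their size at departure obeys a
power law with an explicit exponent. For $0<c_0^2<1/5$ this stability
fails. It therefore holds for the SCG and for the canonical scalar field,
while for the GCG $p=-A/\rho^\eta$ the threshold is $\eta=3/5$.
\end{abstract}
\maketitle

\section{Introduction}

Supernova observations show that the cosmic expansion is speeding up
\cite{SN}. In general relativity this calls for a component with negative
pressure, dark energy (DE). Holographic DE ties its density to an
infrared length $L$ through $\rho_\Lambda\propto L^{-2}$ \cite{CKN,Li}.
Granda and Oliveros built this length from the Hubble rate and its time
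derivative \cite{GO}. Their model, called new HDE, has been matched to
scalar fields in flat \cite{GO2} and curved \cite{KF} universes.

A second family of DE models consists of the Chaplygin gases
\cite{KMP,BBS,Ben},
\begin{equation}\label{eos}
p=B\rho-A\rho^{-\eta}.
\end{equation}
This is the MCG. It reduces to the GCG for $B=0$ and to the SCG for
$B=0$, $\eta=1$. We call $A$ the tension. Following Setare's treatment of
the event horizon cut-off \cite{Setare}, Malekjani and Khodam-Mohammadi
\cite{MK} matched new HDE to all three gases in a non-flat universe. They
obtained one common scalar potential. They also proposed that the match
is meaningful when the two squared sound speeds have the same sign.
Reconstructions of this kind are still in use \cite{Pasqua}. They leave
two problems open. The matched Chaplygin ``constants'' depend on the
scale factor. Moreover, the sign of $\dot p/\dot\rho$ does not decide
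whether a solution of a field theory is stable. That requires an action,
as in the recent embedding of a different holographic history in modified
gravity \cite{DF}.

Nonlinear stability without symmetry is known for several related
backgrounds. Ringstr\"om proved it for flat power-law inflation with an
exponential potential \cite{Ring}, and Bernhardt for a range of
decelerated solutions on the torus \cite{Bern}. LeFloch and Wei treated
the irrotational GCG with constant tension \cite{LW}. On the three-sphere,
Speck proved stability of the recollapsing universe with a massless field
\cite{Speck}. None of these results covers a closed universe that expands
forever with non-negligible curvature.

The closed new HDE universes of that kind approach a coasting state
$a\propto t$ \cite{Kolb}. For a canonical field with an exponential
potential, this state is a saddle of the homogeneous equations
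\cite{Hall,HCW}, and its linear density perturbations are known
\cite[Sec.~3.5.4]{TCM}. To our knowledge there is no nonlinear result
without symmetry, even in that case.

Here we first make the correspondence exact. We then prove that these
closed universes are nonlinearly stable in codimension one when
$c_0^2>1/5$, and that they are not when $0<c_0^2<1/5$. In particular the
three gases, which are indistinguishable in \cite{MK}, behave
differently. The number $1/5$ is familiar from the linear theory of the
Einstein static universe \cite{Harr,BEMT} and has the same geometric
origin here. The link between a single unstable mode and a scaling law
comes from critical collapse \cite{Chop,KHA}. Our corrected energies
follow the method of Andersson and Moncrief \cite{AM}.

\section{New HDE model}

We set $8\pi G=1$ and, as in \cite{MK}, consider a universe dominated by
DE:
\begin{equation}
\rho_\Lambda=3(\alpha H^2+\beta\dot H),\qquad
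H^2+\frac{k}{a^2}=\frac{\rho_\Lambda}{3},
\end{equation}
with $\beta\neq0$ and $\alpha-\beta\neq1$. Let a prime denote the
derivative with respect to conformal time $T$, and put $\cH=a'/a=aH$ and
\begin{equation}
s=\frac{2(\alpha-1)}{\beta},\qquad K=\frac{k}{\alpha-\beta-1},\qquad
b=K+k,\qquad u=\gamma a^{2-s},
\end{equation}
where $\gamma$ is an integration constant. The solution is
\begin{equation}\label{bg}
\cH^2=K+u,\quad a^2\rho_\Lambda=3(b+u),\quad
a^2p_\Lambda=-b+(s-3)u,\quad u'=(2-s)\cH u .
\end{equation}
For $k=1$, $\alpha=0.8824$ and $\beta=0.5016$, Ref.~\cite{MK} reports
stability at $a=1$ when $\gamma<-0.756$. Since $K\simeq-1.615$ for these
values, that range has $H^2<0$ and contains no universe.

Consider a closed history with $a\to\infty$. Its curvature fraction
$1/\cH^2$ stays away from zero exactly when
\begin{equation}\label{range}
k=1,\qquad \alpha-\beta>1,\qquad \beta>0\ \text{ or }\ \gamma=0 .
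\end{equation}
Indeed, $u$ must stay bounded, so $s>2$ or $\gamma=0$, and then $K$ must
be positive. In this range $u$ decays exponentially in $T$ and
\begin{equation}
\cH\to h:=(\alpha-\beta-1)^{-1/2},\qquad
w_\Lambda:=p_\Lambda/\rho_\Lambda\to-\tfrac13,\qquad
\dot p_\Lambda/\dot\rho_\Lambda\to-\tfrac13 .
\end{equation}
The expansion accelerates forever if $\gamma<0$. For $\gamma=0$ it is
exactly coasting.

\section{New HDE and Chaplygin gas with constant parameters}

Suppose that $\rho_\Lambda$ is positive and not constant, and that
(\ref{eos}) holds on some interval of $a$ with constants $A\ne0$, $B$ and
$\eta>-1$. Here $k$ is arbitrary. If $b\gamma=0$, then $w_\Lambda$ is
constant. Hence so is $A\rho_\Lambda^{-1-\eta}$, a contradiction.

For $b\gamma\neq0$ we use $u$ as a coordinate. Equation (\ref{eos})
becomes
\begin{equation}
(b+u)^\eta(d_0+d_1u)=\text{const}\cdot|u|^{\nu},\qquad
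\nu=\frac{2(1+\eta)}{2-s}\neq0,
\end{equation}
where $d_0=(3B+1)b$, $d_1=3B+3-s$, and the constant is not zero. Its
logarithmic derivative is an identity between rational functions,
\begin{equation}
\frac{\eta}{b+u}+\frac{d_1}{d_0+d_1u}=\frac{\nu}{u}.
\end{equation}
The pole at $u=0$ forces $d_0=0$ and $\nu=1$, and then $\eta=0$. Thus
$B=-1/3$ and $s=0$.

The only exact correspondence with constant parameters is therefore
$p=-\rho/3-2\gamma$, which requires $\alpha=1$. New HDE is never an SCG
or a GCG with constant tension. In a flat universe $b=0$, and even this
exception disappears.

\section{New HDE and Chaplygin gas with field-dependent tension}

We keep $B$ and $\eta$ constant and let the tension depend on a scalar
field, as in the variable Chaplygin gas \cite{GZ}. Take a Lagrangian
$P(\phi,X)$ with $X=-\frac12\nabla^\mu\phi\nabla_\mu\phi$, in signature
$(-+++)$. It describes an irrotational fluid with $p=P$ and
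$\rho=2XP_X-P$ \cite{GM}. We require that (\ref{eos}) hold with
$A=A(\phi)$ for all field configurations, and that (\ref{bg}) be a
solution.

Work on a part of the history where $\rho_\Lambda>0$,
$\rho_\Lambda+p_\Lambda>0$ and $B+\eta(B-w_\Lambda)\ne0$. Relabel the
field so that $\phi=T$ on this solution. Then $a$ and $u$ are known
functions of $\phi$, and the tension must be
\begin{equation}
A(\phi)=\rho_\Lambda^{\eta}(B\rho_\Lambda-p_\Lambda)
=:a^{-2-2\eta}\mathcal A(u).
\end{equation}
Define $n$ by $e^{-2n}=2a(\phi)^2X$, and put $r=a^2\rho$ and $q=a^2p$.
The identity $\rho+p=2XP_X$ reads $\partial_nq=-(r+q)$. Our requirement
is therefore equivalent to
\begin{equation}\label{lag}
q=Br-\mathcal A r^{-\eta},\qquad
\partial_nr=-\frac{r+q}{c^2},\qquad r|_{n=0}=3(b+u),
\end{equation}
where
\begin{equation}
c^2=B+\eta\mathcal A r^{-1-\eta}=B+\eta\,(B-p/\rho).
\end{equation}
This ordinary differential equation has a unique smooth solution $r(u,n)$
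for small $|n|$, and $P=q/a^2$. The history (\ref{bg}) solves the
Einstein equations of this theory. The field equation follows from the
Bianchi identity, because $\nabla\phi\neq0$.

Thus, for any $k$, each gas has exactly one Lagrangian near the
holographic trajectory, up to a relabelling of $\phi$. Its physical
squared sound speed $P_X/\rho_X$ \cite{GM} is $c^2$, which differs in
general from $\dot p_\Lambda/\dot\rho_\Lambda$.

Two cases are explicit. For the GCG with $\eta>0$ and $w_\Lambda<0$,
Eq.~(\ref{lag}) gives $1+p/\rho=(1+w_\Lambda)e^{-n(1+\eta)/\eta}$, so
\begin{equation}
P=-A^{\frac1{1+\eta}}
\Big[1-(1+w_\Lambda)(2a^2X)^{\frac{1+\eta}{2\eta}}\Big]^{\frac{\eta}{1+\eta}} .
\end{equation}
This has the generalized Born--Infeld form of \cite{BBS}, and $\eta=1$
gives the SCG. For $B=1$ and $\eta=0$ we obtain
\begin{equation}
P=(2b+su)X-V,\qquad V=a^{-2}\big[2b+(3-s/2)u\big].
\end{equation}
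After a relabelling of $\phi$, this is the canonical field reconstructed
in \cite{MK}. The common potential found there is thus the single member
$B=1$, $\eta=0$ of the family. For $k=0$ it is exponential, and its
accelerating solution is covered by \cite{Ring}.

From now on we assume (\ref{range}) and keep the Lagrangian fixed. At
$u=n=0$ we have
\begin{equation}\label{c0}
r=3(1+h^2),\qquad r+q=2(1+h^2),\qquad
c^2=c_0^2:=B+\eta\left(B+\tfrac13\right).
\end{equation}

\section{Squared speed and perturbations of the SCG, GCG and MCG models}

\subsection{Exact equations}

We use $\phi$ as the time coordinate, with zero shift:
\begin{equation}
ds^2=a(T)^2\left(-N^2dT^2+g_{ij}dx^idx^j\right),\qquad \phi=T,\qquad N=e^n .
\end{equation}
Here $g(T)$ is an arbitrary metric on $S^3$, and $\bar g$ will denote the
unit round metric. Write the mixed second fundamental form as $\kappa/a$,
with $\kappa=\frac13\theta\,\mathbf 1+\sigma$ and $\sigma$ trace free.
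Put $\vartheta=\theta-3\cH$.

Let $\nabla$, $\Delta$, $R$ and $S$ be the connection, scalar Laplacian,
scalar curvature and trace-free Ricci tensor of $g$. Time derivatives of
$\sigma$ and $S$ are taken with mixed indices, and ${}^\circ$ denotes the
symmetric trace-free part. The fluid flows along the normals of the
slices. The ADM equations and energy conservation are therefore
\begin{align}
g'&=2\chi,\qquad \chi=\psi g+N\sigma,\qquad
\psi=\cH(N-1)+\tfrac13N\vartheta,\label{eg}\\
\sigma'&=(\cH-N\theta)\sigma-NS+(\nabla\nabla N)^\circ,\label{es}\\
\vartheta'&=\Delta N-N|\sigma|^2+G(u,n,\vartheta),\label{et}\\
n'&=c^2N\vartheta+F(u,n),\label{en}
\end{align}
with the constraints
\begin{equation}\label{con}
\dv\sigma=\tfrac23\nabla\vartheta,\qquad R=2r-\tfrac23\theta^2+|\sigma|^2 .
\end{equation}
The functions $F$ and $G$ are
\begin{equation}
F=c^2\Big[3\cH N-\frac{2\cH r-u'\partial_ur}{r+q}\Big],\qquad
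G=\cH\theta-3\cH'-N\Big[\frac{\theta^2}{3}+\frac{r+3q}{2}\Big].
\end{equation}
They vanish for $n=\vartheta=0$ and every $u$. From (\ref{lag}) and
(\ref{c0}), their derivatives at $u=n=\vartheta=0$ are
\begin{equation}\label{FG}
F_n=G_\vartheta=-h,\qquad G_n=\frac{\omega^2}{c_0^2},\qquad
\omega^2:=1+h^2+3c_0^2 .
\end{equation}

\subsection{A wave equation for the shear}

Call $\sigma,\sigma',\nabla\sigma,\nabla\vartheta,\nabla n,\nabla\nabla n,S$
the \emph{inhomogeneous} factors. Call these, together with
$u,n,\vartheta,R-6$, the \emph{small} factors. We write $\doteq$ for
equality up to a finite sum of contractions, each of which contains an
inhomogeneous factor, at least one more small factor, and a coefficient
smooth in $(u,n,\vartheta)$.

The Ricci tensor varies according to
\begin{equation}
R_{ij}'=\nabla^k\nabla_i\chi_{kj}+\nabla^k\nabla_j\chi_{ki}
-\nabla^2\chi_{ij}-\nabla_i\nabla_j\operatorname{tr}\chi .
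\end{equation}
In three dimensions the Ricci tensor determines the curvature, so
$\nabla^k\nabla_i\sigma_{kj}\doteq\nabla_i(\dv\sigma)_j+3\sigma_{ij}$.
Raising an index before differentiating adds $-2\chi^{ik}R_{kj}$. With
the momentum constraint this gives
\begin{equation}
S'\doteq N(-\nabla^2\sigma+2\sigma)+N(\nabla\nabla\vartheta)^\circ
-h(\nabla\nabla n)^\circ .
\end{equation}
Equations (\ref{en}) and (\ref{FG}) give
\begin{equation}
\big[(\nabla\nabla N)^\circ\big]'\doteq
c^2N^2(\nabla\nabla\vartheta)^\circ-h(\nabla\nabla n)^\circ .
\end{equation}
Differentiating (\ref{es}), and using (\ref{et}) and (\ref{en}) to remove
$\vartheta'$ and $n'$, we find
$\sigma''\doteq-2h\sigma'-NS'+[(\nabla\nabla N)^\circ]'$. The two terms
in $\nabla\nabla n$ cancel, which leaves
\begin{equation}\label{wave}
\sigma''+2h\sigma'+N^2L\sigma\doteq0,\qquad
L\sigma=-\nabla^2\sigma+2\sigma+\tfrac32(1-c^2)(\nabla\dv\sigma)^\circ .
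\end{equation}
The remainder contains no second derivative of $\sigma$ or $\vartheta$.

\subsection{Spectrum}

Let $L_0$ be the operator $L$ with $g=\bar g$ and $c^2=c_0^2$.
Trace-free symmetric tensors on $S^3$ have an orthogonal basis of tensor,
vector and scalar harmonics with $\ell\ge2$ \cite{GS}. Put
$j_\ell=(\ell-1)(\ell+3)$. The eigenvalues are
\begin{equation}\label{spec}
\begin{array}{l|c|c|c}
 & -\nabla^2 & (\nabla\dv\,\cdot\,)^\circ & L_0\\ \hline
\text{tensor} & j_\ell+1 & 0 & j_\ell+3\\
\text{vector} & j_\ell-2 & -j_\ell/2 & (1+3c_0^2)j_\ell/4\\
\text{scalar} & j_\ell-3 & -2j_\ell/3 & c_0^2j_\ell-1
\end{array}
\end{equation}
An eigenvalue $\Lambda$ of $L_0$ gives the growth rates
$-h\pm\sqrt{h^2-\Lambda}$. Since $j_\ell\geq5$, all inhomogeneous modes
decay exactly when $c_0^2>1/5$. For $0<c_0^2<1/5$, each $\ell$ with
$c_0^2j_\ell<1$ contributes $(\ell+1)^2$ growing modes. For $c_0^2<0$ the
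growth rates are unbounded.

The homogeneous modes are described by the averages $\av{\cdot}$ with
respect to $g(T)$. For $c_0^2>0$, Eq.~(\ref{FG}) shows that the
combinations $y_\pm$ below have the linear growth rates $\lambda_\pm$:
\begin{equation}
y_\pm=\omega\av n\pm c_0^2\av\vartheta,\qquad
\lambda_\pm=-h\pm\omega,\qquad \lambda_-<0<\lambda_+ .
\end{equation}
Hence one homogeneous mode always grows.

\section{Nonlinear stability of the closed new HDE universe}

Let $\|\cdot\|_j$ be the $H^j$ norm defined by $g(T)$. We measure the
inhomogeneity and the total deviation from new HDE by
\begin{equation}
J=\|\sigma\|_7+\|\nabla\vartheta\|_6+\|\nabla n\|_7+\|S\|_6,\qquad
Z=J+|y_+|+|y_-| .
\end{equation}
The positive constants $C$ and $\mu$ depend only on
$\alpha,\beta,B,\eta$ and may change from line to line. We write
$f\simeq f_1$ for $C^{-1}f_1\le f\le Cf_1$.

Shift the origin of $T$ so that the initial slice is $T=0$. A
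\emph{datum of size $\epsilon$} is a smooth pair $(g_0,\kappa_0)$ that
obeys the momentum constraint and satisfies
\begin{equation}
\|g_0-\bar g\|_{H^{10}}+\|\kappa_0-\cH(0)\mathbf 1\|_{H^{10}}+|u(0)|\le\epsilon .
\end{equation}
The condition on $u(0)$ only says that the slice is late enough. The
Hamiltonian constraint determines $n$, because $\partial_nr\neq0$. The
rescaled pair $(e^{2\xi}g_0,\kappa_0)$ obeys the momentum constraint for
every constant $\xi$. It describes the same initial universe with a
different radius. We denote its evolution by $\mathcal U_\xi$, for
$|\xi|\le\sqrt\epsilon$.

\medskip\noindent\textbf{Theorem.} \emph{Assume (\ref{range}) and
$c_0^2>0$. For every sufficiently small $\delta>0$ there is
$\epsilon_0>0$ such that the following holds for
$0<\epsilon\le\epsilon_0$.}

\emph{(a) Let $c_0^2>1/5$. For each datum of size $\epsilon$ there is
exactly one $\xi_*$ such that $\mathcal U_{\xi_*}$ has $Z<\delta$ for all
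$T\ge0$. It satisfies $|\xi_*|\le C\epsilon$ and is a Lipschitz function
of the datum. This solution is future causally geodesically complete, it
obeys $Z\le C\epsilon e^{-\mu T}$, and $g(T)$ converges in $C^4$ to a
unit round metric.}

\emph{(b) Let $c_0^2>1/5$ and $\xi\neq\xi_*$. Then $Z$ first reaches
$\delta$ at a finite time $T_e$. On the whole slice $T=T_e$, the quantity
$\rho+3p$ is negative if $\xi>\xi_*$ and positive if $\xi<\xi_*$.
Moreover,}
\begin{equation}\label{scaling}
\frac{a(T_e)}{a(0)}\simeq\left(\frac{\delta}{|\xi-\xi_*|}\right)^{\Gamma},
\qquad
\Gamma=\frac{1}{\sqrt{1+(1+3c_0^2)(\alpha-\beta-1)}-1}.
\end{equation}

\emph{(c) Let $c_0^2<1/5$. There is a datum of size $\epsilon$ such that,
for every $\xi$, the quantity $Z(T)+\int_0^TZ$ reaches $\delta$ in finite
time.}

\medskip
The rest of this section is the proof.

\subsection{Continuation and elliptic estimates}

We use the standard local theory \cite{HKM,RS}. When $c^2>0$ and
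$\rho+p>0$, the Einstein and field equations in wave coordinates form a
quasilinear hyperbolic system. Smooth data that obey the constraints have
a unique smooth local solution, which depends continuously on the data.
Near the background, the existence time is bounded below in terms of the
$H^7\times H^6$ norm of the data. As $\nabla\phi$ is timelike, the level
sets of $\phi$ provide our slicing.

Call a time interval starting at $0$ \emph{regular} if the solution is
smooth on it, $Z\le\delta$, and $\int Z\,dT\le\sqrt\delta$. By
(\ref{eg}), $\|\chi\|_7\le CZ$. Integration gives
$\|g-\bar g\|_{H^7}\le C\sqrt\delta$ on a regular interval. The constants
in the Sobolev, product, interpolation and Poincar\'e inequalities are
therefore uniform, and the solution extends beyond any finite regular
interval. Also $|u|\le C\epsilon e^{-\mu T}$.

Put $I_j=\|\sigma\|_{j+1}+\|\sigma'\|_j$ and $I_{-1}=0$. We claim that,
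on a regular interval,
\begin{equation}\label{ell}
J\simeq I_6+\|\nabla n\|_0 .
\end{equation}
Equation (\ref{es}) bounds the right side by $CJ$. For the converse, the
constraints give
\begin{equation}
\|\nabla\vartheta\|_6\le CI_6,\qquad \|R-6\|_6\le CZ,\qquad
\|\nabla R\|_5\le C(I_6+\|\nabla n\|_5).
\end{equation}
Take the divergence of (\ref{es}), using $\dv S=\frac16\nabla R$ and
$\dv(\nabla\nabla N)^\circ=\frac23\nabla\Delta N+\mathrm{Ric}\cdot\nabla N$.
This yields $\|\nabla\Delta N\|_5\le C(I_6+\|\nabla n\|_5)$. Integration
by parts gives $\|\nabla N\|_7\le C(\|\nabla\Delta N\|_5+\|\nabla N\|_6)$,
since the curvature is bounded in $H^6$. Interpolation then gives
$\|\nabla n\|_7\le C(I_6+\|\nabla n\|_0)$. Finally (\ref{es}) bounds
$\|S\|_6$, which proves (\ref{ell}).

Every small factor is $O(\delta)$ in $H^6$, and every inhomogeneous
factor is $O(J)$ in $H^6$. The remainder in (\ref{wave}) is thus
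$O(\delta J)$ in $H^6$, with no loss of derivatives.

\subsection{Decay of the inhomogeneities}

For $0\le j\le6$ define
\begin{align}
Q_j&=|\nabla^{j+1}\sigma|^2+2|\nabla^j\sigma|^2
-\tfrac32(1-c^2)|\nabla^j\dv\sigma|^2,\\
E_j&=\int\left(|\nabla^j(\sigma'+h\sigma)|^2+h^2|\nabla^j\sigma|^2
+N^2Q_j\right)d\mathrm{vol}_g .
\end{align}
Apply $\nabla^j$ to (\ref{wave}), multiply by
$2\nabla^j(\sigma'+h\sigma)$ and integrate by parts. The result is
\begin{equation}\label{Ej}
E_j'=-2h\int\left(|\nabla^j\sigma'|^2+N^2Q_j\right)d\mathrm{vol}_g
+O(I_{j-1}I_j+\delta J^2).
\end{equation}
The error $I_{j-1}I_j$ comes from commuting covariant derivatives, and it
is absent for $j=0$. The error $\delta J^2$ collects the remainder in
(\ref{wave}), the derivatives of $N$ and $c^2$, and the terms containing
$\chi$. The last arise from the time dependence of the metric and
connection, and involve at most seven derivatives of $\chi$.

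A trace-free symmetric matrix obeys $|\sigma e|^2\le\frac23|\sigma|^2$
for every unit vector $e$. Hence $L$ is strongly elliptic when $c^2>0$.
G{\aa}rding's inequality and (\ref{Ej}) give, for $j\geq1$,
\begin{equation}\label{coer}
C^{-1}I_j^2-CI_{j-1}^2\le E_j\le CI_j^2,\qquad
E_j'\le-C^{-1}I_j^2+CI_{j-1}^2+C\delta J^2 .
\end{equation}

Now let $c_0^2>1/5$. By (\ref{spec}), the quadratic form of $L_0$
controls the squared $H^1$ norm. This property survives a small $C^1$
change of the metric and a small uniform change of $N$ and $c^2$. So
(\ref{coer}) also holds for $j=0$. The gradient of (\ref{en}) gives
\begin{equation}
(\|\nabla n\|_0^2)'\le-h\|\nabla n\|_0^2+CI_0^2 .
\end{equation}
Put $E=\sum_{j=0}^6\varsigma^jE_j+\varsigma^7\|\nabla n\|_0^2$. Choose
the weight $\varsigma>0$ small, so that each lower-order term is absorbed
by the preceding levels, and then choose $\delta$ small. With (\ref{ell})
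we obtain
\begin{equation}\label{decay}
E\simeq J^2,\qquad E'\le-2\mu E
\end{equation}
on every regular interval.

\subsection{Existence of the converging solution}

For any function $f$ we have $\av f'=\av{f'}+3\av{(f-\av f)\psi}$.
Averaging (\ref{et}) and (\ref{en}) removes $\Delta N$ and gives
\begin{equation}\label{ypm}
y_\pm'=\lambda_\pm y_\pm+O\big((|u|+Z)Z\big).
\end{equation}
Put $z=|y_-|+\sqrt E$, so that $Z\simeq|y_+|+z$. In the sense of upper
right derivatives,
\begin{equation}\label{cone}
|y_+'-\lambda_+y_+|\le C\delta Z,\qquad z'\le-\mu z+C\delta Z .
\end{equation}

Consider the two cones $\mathcal C_\pm=\{\pm2y_+>z\}$. For small $\delta$,
Eq.~(\ref{cone}) shows that $2|y_+|-z$ increases on their boundaries away
from the origin. Thus each cone is forward invariant. Inside a cone,
$Z\simeq|y_+|$ and $|y_+|'\ge\frac12\lambda_+|y_+|$. Outside both cones,
$Z\simeq z$ and $z'\le-\frac12\mu z$.

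It follows that $\int Z\,dT\le C\delta<\sqrt\delta$ on a regular
interval. Such an interval can therefore end only when $Z$ reaches
$\delta$. Since $Z(0)\le C\sqrt\epsilon\ll\delta$, this happens only
inside a cone.

The rescaling changes $R$ by $-12\xi$ to first order and leaves
$\vartheta$ unchanged. The Hamiltonian constraint therefore gives, at
$T=0$,
\begin{equation}\label{init}
J=O(\epsilon),\qquad y_\pm=m\xi+O(\epsilon),\qquad
\partial_\xi y_+=m+O(\sqrt\epsilon),\qquad
m=\frac{3\omega c_0^2}{1+h^2}>0 .
\end{equation}
So $\mathcal U_{\pm\sqrt\epsilon}$ starts in $\mathcal C_\pm$. The sets
of $\xi$ for which $\mathcal U_\xi$ enters $\mathcal C_+$, or enters
$\mathcal C_-$, are non-empty and disjoint. They are open by continuous
dependence. As an interval is connected, some $\xi_*$ belongs to neither.

For this value, (\ref{init}) gives $|\xi_*|\le C\epsilon$. The regular
interval is $[0,\infty)$, and $Z\le C\epsilon e^{-\mu T}$. By (\ref{eg}),
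$g(T)$ converges in $H^7\subset C^4$. The limit has $S=0$ and $R=6$, so
it is a unit round metric.

To prove completeness, let $\mathcal E=aN\,dT/d\lambda$ along a future
causal geodesic with affine parameter $\lambda$. Because $\kappa$ is
positive definite, the geodesic equation gives
$\mathcal E'\le N|\nabla n|\mathcal E\le CZ\mathcal E$. So $\mathcal E$
is bounded, and $\lambda=\int aN\,dT/\mathcal E$ diverges.

\subsection{Uniqueness and the scaling law}

Take two of the solutions above, possibly from different data, on a
common regular interval. Write $[f]=f_2-f_1$ and, with the norms of
$\bar g$, put
\begin{equation}
D=\|[\sigma]\|_{H^1}+\|[\sigma']\|_{L^2}+\|[\vartheta]\|_{H^1}
+\|[n]\|_{H^1}+\|[g]\|_{H^1}.
\end{equation}
The function $M=|u|+Z_1+Z_2$ satisfies $\sup M+\int M\,dT\le C\delta$. We
shall prove that
\begin{equation}\label{cmp}
e^{-\lambda_+T}[y_+](T)=[y_+](0)+O(\delta)D(0).
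\end{equation}

Let $\tau$ be the $g_1$-symmetric part of $[\sigma]$. It is trace free.
The difference $[\sigma]-\tau$ is linear in $[g]$, with a coefficient
proportional to $\sigma_2$. Subtract the two equations (\ref{wave}) and
express the result through $\tau$. Where $[g]''$ occurs, eliminate it by
(\ref{eg}), (\ref{et}) and (\ref{en}).

Each term of the remainder in (\ref{wave}) has two small factors, and the
differences of the coefficients of $N^2L$ act on $\sigma_2$ and its
derivatives. So every source term has a coefficient that is $O(M)$,
together with its first space and time derivatives. The only sources not
controlled by $D$ in $L^2$ are linear in $\partial^2[g]$ or
$\partial^2[n]$, and we write them as a divergence plus controlled terms.
Equations (\ref{eg}) and (\ref{en}) give
$\|[g]'\|_{H^1}+\|[n]'\|_{H^1}\le CD$. Hence
\begin{equation}
\tau''+2h\tau'+N_1^2L_1\tau=f_0+\dv f_1,\qquad
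\|f_0\|_{L^2}+\|f_1\|_{L^2}+\|f_1'\|_{L^2}\le CMD .
\end{equation}
Multiply by $2\tau'$ and integrate the $f_1$ term by parts in both space
and time. This gives
\begin{equation}
\frac{d}{dT}\int\left(|\tau'|^2+N_1^2Q_0(\tau)+2f_1\cdot\nabla\tau\right)
d\mathrm{vol}_{g_1}\le CMD^2 .
\end{equation}

Set $W(T)=\sup_{0\le T_1\le T}e^{-\lambda_+T_1}D(T_1)$. The coercivity of
$Q_0$ now bounds $\|[\sigma]\|_{H^1}+\|[\sigma']\|_{L^2}$ by
\begin{equation}\label{bound}
C\left(D(0)+\sqrt\delta\,W\right)e^{\lambda_+T}.
\end{equation}
The remaining parts of $D$ obey
\begin{align}
\|\nabla[\vartheta]\|_{L^2}&\le C\|[\sigma]\|_{H^1}+CMD,\nonumber\\
[y_\pm]'&=\lambda_\pm[y_\pm]+O(MD),\label{dy}\\
(\nabla[n])'&=-h\nabla[n]+c_0^2\nabla[\vartheta]+O_{L^2}(MD),\nonumber\\
\|[g]'\|_{H^1}&\le C\left(\|[\sigma]\|_{H^1}+\|[\vartheta]\|_{H^1}
+\|[n]\|_{H^1}\right)+CMD.\nonumber
\end{align}
Taken in this order, and with the Poincar\'e inequality, these relations
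bound all of $D$ by (\ref{bound}). Thus $W\le CD(0)+C\sqrt\delta\,W$, and
so $W\le CD(0)$. Integrating the equation for $[y_+]$ in (\ref{dy}) proves
(\ref{cmp}).

Apply (\ref{cmp}) to $\mathcal U_{\xi_*}$ and $\mathcal U_\xi$, for which
$D(0)\le C|\xi-\xi_*|$. By (\ref{init}), the second solution has
\begin{equation}\label{grow}
y_+(T)=\big(m+O(\delta)\big)(\xi-\xi_*)e^{\lambda_+T}+O(\epsilon)
\end{equation}
throughout its regular interval. If $\xi\ne\xi_*$, that interval must be
finite. This proves uniqueness.

Next apply (\ref{cmp}) to the converging solutions of two different data
and let $T\to\infty$. We get $|[y_+](0)|\le C\delta D(0)$. By
(\ref{init}), $|[\xi_*]|$ is then at most $C$ times the $H^{10}$ distance
between the data. This completes (a).

At the exit time $|y_+|\simeq\delta$, and (\ref{grow}) shows that $y_+$
has the sign of $\xi-\xi_*$. It also gives
$e^{\lambda_+T_e}\simeq\delta/|\xi-\xi_*|$. Since $\cH-h=O(u)$ is
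integrable, $a(T_e)/a(0)\simeq e^{hT_e}$. This is (\ref{scaling}), with
$\Gamma=h/\lambda_+$.

Finally, (\ref{cone}) gives $z(T_e)\le C(\sqrt\epsilon+\delta^2)$. So
$n=y_+/(2\omega)+O(\sqrt\epsilon+\delta^2)$ uniformly on the exit slice.
From (\ref{lag}) and (\ref{c0}),
\begin{equation}
r+3q=-2(1+h^2)\left(3+c_0^{-2}\right)n+O(|u|+n^2).
\end{equation}
Hence $\rho+3p$ has the sign opposite to $y_+$, which proves (b).

\subsection{Failure below the threshold}

Let $0<c_0^2<1/5$, and suppose that a solution has $Z+\int_0^TZ<\delta$
for all $T$. Then $[0,\infty)$ is regular. Let $e_A$ be the finitely many
orthonormal eigentensors of $L_0$ with eigenvalues $\Lambda_A\le0$, and
put $x_A=\int\operatorname{tr}(\sigma e_A)\,d\mathrm{vol}_{\bar g}$. By
(\ref{wave}),
\begin{equation}
x_A''+2hx_A'+\Lambda_Ax_A=O(\sqrt\delta\,J).
\end{equation}

Adding a large multiple of $|x|^2$ to $E_0$ restores coercivity. The
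derivation of (\ref{decay}) then gives $E\simeq J^2$ and
$E'\le-2\mu E+C|x|^2$. Consequently
\begin{equation}\label{Jx}
J(T)\le CJ(0)+C\sup_{[0,T]}|x| .
\end{equation}

Let $\lambda_A^\pm=-h\pm\sqrt{h^2-\Lambda_A}$ and
$v_A^\pm=x_A'-\lambda_A^\mp x_A$. Then
$(v_A^\pm)'=\lambda_A^\pm v_A^\pm+O(\sqrt\delta J)$. Fix $\nu_0>0$ below
all the positive rates, and put $W_0=\sup_Te^{-\nu_0T}J<\infty$.

For the non-positive rates we integrate from $T=0$, and obtain
$|v_A^\pm|\le C(J(0)+\sqrt\delta W_0)e^{\nu_0T}$. For the positive rates
we use that $v_A^+$ is bounded and integrate from infinity, which gives
$|v_A^+|\le C\sqrt\delta W_0e^{\nu_0T}$. Inserting these bounds in
(\ref{Jx}) shows that $W_0\le CJ(0)$. Therefore
\begin{equation}\label{nec}
|v_A^+(0)|\le C\sqrt\delta\,J(0)\qquad\text{whenever }\Lambda_A<0 .
\end{equation}

Now choose $g_0=e^{2\epsilon_1Y}\bar g$ and $\kappa_0=\cH(0)\mathbf 1$,
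where $Y$ is a fixed scalar harmonic with $\ell=2$ and
$0<\epsilon_1\ll\epsilon$, on a slice with $|u(0)|\le\epsilon/2$. For
every $\xi$ we have $\sigma(0)=0$ and $J(0)\le C\epsilon_1$. To first
order in $\epsilon_1$, and at $\xi=u=0$,
\begin{equation}
S=-\epsilon_1(\nabla\nabla Y)^\circ,\qquad R=6+20\epsilon_1Y,\qquad
n=-\frac{5c_0^2}{1+h^2}\,\epsilon_1Y .
\end{equation}
Equation (\ref{es}) therefore gives, uniformly in $\xi$,
\begin{equation}
\sigma'(0)=\epsilon_1\left[\Big(1-\frac{5c_0^2}{1+h^2}\Big)
(\nabla\nabla Y)^\circ+O(\sqrt\epsilon)\right].
\end{equation}
The coefficient in parentheses is positive, and $(\nabla\nabla Y)^\circ$
has the eigenvalue $5c_0^2-1<0$. So some $|v_A^+(0)|$ is at least
$\epsilon_1/C$. For small $\delta$ this contradicts (\ref{nec}), which
proves (c).

\section{Conclusion}

New HDE is not a Chaplygin gas with constant parameters, except for one
linear equation of state. With a field-dependent tension it is an exact
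solution of a unique Lagrangian for each gas. For closed histories with
persistent curvature, the theorem gives the following classification.
\begin{center}
\begin{tabular}{l|c|c|c}
model & $c_0^2$ & stable in codimension one & $1+1/\Gamma$\\ \hline
canonical field & $1$ & always & $\sqrt{4(\alpha-\beta)-3}$\\
SCG & $1/3$ & always & $\sqrt{2(\alpha-\beta)-1}$\\
GCG & $\eta/3$ & $\eta>3/5$ & $\sqrt{1+(1+\eta)(\alpha-\beta-1)}$\\
MCG & $B+\eta(B+\frac13)$ & $c_0^2>1/5$ &
$\sqrt{1+(1+3c_0^2)(\alpha-\beta-1)}$
\end{tabular}
\end{center}
For $\gamma=0$, the first row covers the closed coasting solution of
every exponential potential $e^{-\lambda\varphi}$ with
$\lambda^2=2/(\alpha-\beta)<2$.

In this range the outcome is opposite to the sign rule of \cite{MK}.
Since $\dot p_\Lambda/\dot\rho_\Lambda\to-1/3$, that rule rejects the SCG
and accepts the GCG with $\eta<0$. Yet the SCG realization has a single
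unstable direction, whereas the GCG with $\eta<0$ has unbounded growth
rates. In the nearly flat limit $\alpha-\beta\to1^+$, the curvature
fraction $1/h^2$ tends to zero and $\Gamma$ diverges as
$2h^2/(1+3c_0^2)$.

The exact correspondence holds for any curvature, but the stability
theorem is restricted to (\ref{range}). That range does not include the
best-fit values quoted in \cite{MK}. We have not added separately
conserved matter, followed the solutions beyond $T_e$, or settled the
borderline case $c_0^2=1/5$.

\end{document}
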